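\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=black,breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\asdimB}{\operatorname{asdim}_{\mathrm B}}

\begin{document}
\title[A short proof for commuting functions]
{A short proof of hyperfiniteness for finitely many bounded-to-1 commuting Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that finitely many commuting bounded-to-1 Borel functions generate a hyperfinite graph of finite Borel asymptotic dimension. One greedy recursion handles the free and the non-free part together.
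\end{abstract}

\maketitle

\section{Introduction}

The study of Borel colorings goes back to Kechris, Solecki and Todorcevic \cite{KST}, and marker sets built from such colorings underlie many proofs of hyperfiniteness. In \cite{JKL}, Jackson, Kechris and Louveau proved hyperfiniteness for Borel actions of finitely generated groups of polynomial growth, extending a theorem of Weiss on $\mathbb Z^d$. In \cite{GJ}, Gao and Jackson proved it for countable abelian groups. In \cite{CJMST}, Conley, Jackson, Marks, Seward and Tucker-Drob introduced Borel asymptotic dimension and showed that a locally finite Borel graph is hyperfinite when this dimension is finite.

This paper concerns commuting functions that need not be invertible. Throughout, $X$ is a standard Borel space and $f_1,\ldots,f_d:X\to X$ are commuting Borel functions. We assume that they are \emph{bounded-to-1}, meaning that the sizes of their fibers have a finite upper bound. The graph $G$ joins $x$ to $f_i(x)$ whenever these two points differ. We prove the following two theorems, with no freeness assumption.

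\begin{theorem}\label{thm:dim}
The Borel asymptotic dimension of $G$ is at most $3^d-1$.
\end{theorem}

\begin{theorem}[Naryshkin, Shinko, Weilacher, Yu; Wang; see \cite{SWY,Wang}]\label{thm:main}
The graph $G$ is hyperfinite.
\end{theorem}

Theorem \ref{thm:main} is the main result of \cite{Wang}, stated there as Corollary 1.3. That paper first bounds the dimension of the free part, by an argument of Naryshkin, Shinko, Weilacher and Yu, and transfers the bound to free actions of cancellative monoids. It then splits $X$ according to subgroups of $\mathbb Z^d$, uses R\'edei's theorem to find in each piece a core on which a quotient monoid acts freely, and ends with the union theorem of \cite{CJMST}. Shinko, Weilacher and Yu \cite{SWY} make essentially the same reduction, and they treat the free case by local algorithms. The free case was also obtained by Gao, Hu and Zou \cite{GHZ}.

Finiteness of the dimension without freeness, asked for in \cite[Question 1.4]{Wang}, is also known. Wang \cite{Wang2} obtained the bound $(3^{d+1}-3)/2$, and J.~Wang, Yu and Zhu \cite{WYZ} obtained the sharp bound $d$. Both arguments remove non-cancellation and torsion from the acting monoid, separate the locally free points from the others, and induct on the rank. Both then pass from classical to Borel dimension by \cite[Corollary 5.16]{SWY}.

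Our contribution is the proof. It does not decompose $X$, and it uses neither the structure theory of monoids nor any theorem about asymptotic dimension. Its only inputs are the Lusin--Novikov theorem and the existence of finite Borel colorings of graphs of bounded degree. The idea is to ask less of the markers. We allow two markers to be close, provided that a fixed power of $f_1\cdots f_d$ sends them to the same point. A greedy recursion produces such markers whether or not the action is free, and applying that power afterwards merges the close ones.

\textbf{Sources of the ideas.} Choosing markers greedily, one color at a time, and shifting along the diagonal so that only forward images are consulted, is the method of Naryshkin, Shinko, Weilacher and Yu for the free part. It is presented in \cite[Section 3]{Wang}, where it is traced to \cite[Lemma 8.3]{CJMST}. Our passage from markers to dimension follows theirs, and the count $3^d$ occurs for locally free points in \cite{Wang2}. What we add is the weaker separation condition of Lemma \ref{lem:marker} and the recursion that achieves it on all of $X$. The implication from Theorem \ref{thm:dim} to Theorem \ref{thm:main} is a case of \cite[Theorem 1.7]{CJMST}. We prove it directly, following the strategy used for polynomial growth in \cite{JKL}: find a hyperfinite subrelation of finite index, and then extend as in \cite[Proposition 1.3]{JKL}.

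Section 2 fixes notation. Section 3 constructs the markers and proves Theorem \ref{thm:dim}, and Section 4 deduces Theorem \ref{thm:main}.

\section{Preliminaries}

Let $\rho$ be the path metric of $G$, let $B(x,r)=\{y:\rho(x,y)\leq r\}$, and let $E=\{(x,y):\rho(x,y)<\infty\}$. Since the $f_i$ are bounded-to-1, $G$ has bounded degree. The graph $G$ is \emph{hyperfinite} if $E$ is the union of an increasing sequence of Borel equivalence relations with finite classes. We write $\asdimB(G)\leq n$ if for each $r$ there is a Borel equivalence relation on $X$, with classes of uniformly bounded diameter, such that no ball of radius $r$ meets more than $n+1$ classes. The \emph{displacement} of a map $g:X\to X$ is $\sup_x\rho(x,g(x))$.

We use two standard results.
\begin{enumerate}[label=(\arabic*)]
\item A Borel graph with all degrees at most $\Delta<\infty$ has a Borel proper coloring with $\Delta+1$ colors \cite[Proposition 4.6]{KST}.
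\item (Lusin--Novikov) If $Y,Z$ are standard Borel and $R\subseteq Y\times Z$ is Borel with all sections $R_y$ countable, then the projection of $R$ to $Y$ is Borel \cite[Theorem 18.10]{Kechris}.
\end{enumerate}
By (2), $\rho$ is Borel, and quantifying over the $E$-class of a point preserves Borelness.

For $a\in\N^d$ and $m\in\N$, put
\[
\Phi_a=f_1^{a_1}\cdots f_d^{a_d},\qquad
T_m=\Phi_{(m,\ldots,m)},\qquad
Q_m(x)=\bigl\{\Phi_a(x):a\in\{0,\ldots,m\}^d\bigr\}.
\]
The \emph{box} $Q_m(x)$ is a subset of $X$, and different exponents may give the same point of it. By commutativity, $\Phi_a(Q_m(x))=Q_m(\Phi_a(x))$, and $Q_n(y)\subseteq Q_{m+n}(x)$ for $y\in Q_m(x)$. We use these two facts without comment.

\begin{lemma}\label{lem:shift}
Let $x\in X$ and $m,r\in\N$.
\begin{enumerate}[label=(\roman*)]
\item If $y,z\in Q_m(x)$, then $T_m(y)\in Q_{2m}(z)$.
\item $T_r(B(x,r))\subseteq Q_{2r}(x)$.
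\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $y=\Phi_a(x)$ and $z=\Phi_b(x)$ with $a,b\in\{0,\ldots,m\}^d$. Then $v=(m,\ldots,m)+a-b$ lies in $\{0,\ldots,2m\}^d$, and $T_m(y)=\Phi_v(z)$.

(ii) We induct on $r$, the case $r=0$ being trivial. Given $y\in B(x,r+1)$, take $z\in B(x,r)$ equal or adjacent to $y$. One of $Q_1(y)$ and $Q_1(z)$ contains both points, so $T_1(y)\in Q_2(z)$ by (i). Hence $T_{r+1}(y)\in Q_2(T_r(z))\subseteq Q_{2r+2}(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}

\begin{lemma}[Merging marker lemma]\label{lem:marker}
For each $m\geq1$ there are a Borel set $A\subseteq X$ and $k\in\N$ such that, for all $x\in X$,
\begin{enumerate}[label=(\roman*)]
\item $T_m^k$ takes at most one value on $A\cap Q_m(x)$;
\item $A\cap Q_{2m}(x)\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Borel graph joining distinct points at distance at most $2dm$ has bounded degree. Let $c:X\to\{0,\ldots,k-1\}$ be a Borel proper coloring of it, so that $c$ is injective on every set $Q_m(x)$. Write $T=T_m$, and define Borel sets by $A_0=\varnothing$ and
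\[
A_{i+1}=T^{-1}(A_i)\cup D_i,
\qquad\text{where}\quad
D_i=\{x: c(T^ix)=i\text{ and }A_i\cap Q_{2m}(x)=\varnothing\}.
\]
We show by induction on $i$ that, for all $x\in X$,
\begin{enumerate}
\item[(a$_i$)] if $y,z\in A_i\cap Q_m(x)$, then $T^iy=T^iz$;
\item[(b$_i$)] if $A_i\cap Q_{2m}(x)=\varnothing$, then $c(T^ix)\geq i$.
\end{enumerate}
All colors are less than $k$, so $A=A_k$ is then as required. Both statements are trivial for $i=0$. Assume that they hold for $i$.

For (a$_{i+1}$), let $y,z\in A_{i+1}\cap Q_m(x)$. Up to symmetry there are three cases.
\begin{itemize}
\item If $y,z\in T^{-1}(A_i)$, then $Ty,Tz\in A_i\cap Q_m(Tx)$, and (a$_i$) gives $T^{i+1}y=T^{i+1}z$.
\item If $y,z\in D_i$, then $T^iy$ and $T^iz$ lie in $Q_m(T^ix)$ and both have color $i$. So they are equal, and again $T^{i+1}y=T^{i+1}z$.
\item If $y\in T^{-1}(A_i)$ and $z\in D_i$, then $Ty\in A_i\cap Q_{2m}(z)$ by Lemma \ref{lem:shift}(i). This contradicts $z\in D_i$.
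\end{itemize}

For (b$_{i+1}$), suppose that $A_{i+1}$ misses $Q_{2m}(x)$. Then $A_i$ misses $T(Q_{2m}(x))=Q_{2m}(Tx)$, so (b$_i$) at the point $Tx$ gives $c(T^{i+1}x)\geq i$. If equality held, we would have $Tx\in D_i\subseteq A_{i+1}$, which is impossible because $Tx\in Q_{2m}(x)$. Thus $c(T^{i+1}x)\geq i+1$.
\end{proof}

\begin{lemma}\label{lem:collapse}
For each integer $r\geq1$ there is a Borel map $\pi_r:X\to X$ of finite displacement that takes at most $3^d$ values on every ball of radius $r$.
\end{lemma}

\begin{proof}
Take $A$ and $k$ from Lemma \ref{lem:marker} with $m=2r$. By part (ii) of that lemma we can define a Borel map $p(x)=\Phi_a(x)$, where $a$ is the lexicographically first element of $\{0,\ldots,2m\}^d$ with $\Phi_a(x)\in A$. Set
\[
\pi_r=T_m^k\circ p\circ T_r.
\]
Its displacement is at most $d(km+2m+r)$. By Lemma \ref{lem:shift}(ii),
\[
p\bigl(T_r(B(x,r))\bigr)\subseteq p(Q_m(x))\subseteq A\cap Q_{3m}(x)
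=\bigcup_{b\in\{0,m,2m\}^d}A\cap Q_m(\Phi_b(x)).
\]
By Lemma \ref{lem:marker}(i), $T_m^k$ takes at most one value on each of the $3^d$ sets in this union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Consider the Borel equivalence relation $\pi_r(x)=\pi_r(y)$. Its classes have diameter at most twice the displacement of $\pi_r$, and a ball of radius $r$ meets at most $3^d$ of them.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Using Lemma \ref{lem:collapse}, define Borel maps $g_n:X\to X$ by
\[
g_0=\mathrm{id}_X,\qquad g_{n+1}=\pi_{n+1+L_n}\circ g_n,
\]
where $L_n$ is the displacement of $g_n$, which is finite by induction. Since $g_n(B(x,n+1))\subseteq B(x,n+1+L_n)$, we have
\begin{equation}\label{eq:few}
|g_n(B(x,n))|\leq 3^d\qquad\text{for all $x$ and $n$.}
\end{equation}

Write $x\sim y$ if $g_n(x)=g_n(y)$ for some $n$, or equivalently for all large $n$. This is a Borel equivalence relation contained in $E$. Any $3^d+1$ points of $[x]_E$ lie in $B(x,n)$ for some $n$, so by \eqref{eq:few} two of them are $\sim$-equivalent. Thus $[x]_E$ consists of at most $3^d$ many $\sim$-classes. Let $t(x)\in\N$ be least such that the finite set
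\[
S(x)=B(x,t(x))
\]
meets all of these classes, and define equivalence relations $E_n$ by
\[
x\mathrel{E_n}y\quad\Longleftrightarrow\quad g_n(S(x))=g_n(S(y)).
\]
The definitions of $t$ and $E_n$ quantify only over $\N$ and over $E$-classes, so both are Borel. We have $E_n\subseteq E_{n+1}$ because $g_{n+1}$ factors through $g_n$.

If $x\mathrel{E_n}y$, then $g_n(y)=g_n(z)$ for some $z\in S(x)$, since $y\in S(y)$. Hence $\rho(x,y)\leq t(x)+2L_n$. This shows that $E_n\subseteq E$ and that $E_n$ has finite classes.

Conversely, let $x\mathrel{E}y$. Each point of $S(x)$ is $\sim$-equivalent to a point of $S(y)$, and vice versa. Both sets are finite, so $g_n(S(x))=g_n(S(y))$ for all large $n$. Therefore $E=\bigcup_nE_n$.
\end{proof}

We end with two remarks. First, let $N$ be the Borel set of all $x$ such that $\Phi_a(x)=\Phi_b(x)$ for some $a\neq b$, and let $F=X\setminus N$ be the free part. By commutativity, $x\in N$ if and only if $f_i(x)\in N$. So both theorems apply with $F$ or $N$ in place of $X$, which gives \cite[Theorems 1.1 and 1.2]{Wang}.

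Second, the case of countably many functions follows if one quotes the union theorem \cite[Theorem 1.10]{CJMST}, which was not needed above. It implies that the union of an increasing sequence of locally finite Borel graphs, each of finite Borel asymptotic dimension, is hyperfinite.

\begin{corollary}[Shinko, Weilacher, Yu, {\cite[Theorem 1.5]{SWY}}]
The graph generated by countably many commuting Borel functions, each of which is bounded-to-1, is hyperfinite.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:dim}, the union theorem applies to the graphs generated by the first $d$ functions, $d\geq1$.
\end{proof}

\end{document}
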